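\documentclass[11pt]{article}

\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[left=25mm, top=30mm, right=25mm, bottom=30mm]{geometry}
\usepackage{indentfirst}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{Theorem}{Theorem}
\newtheorem{prb}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\e}{{\mathbf e}}

\begin{document}

\title{A short proof that finite sets are exponentially Ramsey\\ in the maximum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupavskii and Sagdeev proved that exponentially many colors are needed to color $\R^n_\infty$ without a monochromatic copy of a given finite metric space $\M$ with at least two points. We give a one-page, self-contained proof of this theorem with an explicit base of the exponent. It consists of placing $\M$ on a closed walk with short steps and counting points in a discrete torus.
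\end{abstract}
\textbf{MSC classification codes:} 05D10, 52C10

\section{Introduction}

Geometric Ramsey theory asks which configurations of points must appear in a single color when a space is colored. It grew out of Nelson's problem on the chromatic number of the plane, where the configuration is a pair of points at distance one. Frankl and Wilson \cite{FW} proved that avoiding such a pair in the Euclidean space $\R^n$ takes exponentially many colors, and Frankl and R\"odl \cite{FR} did the same for the vertex sets of boxes and simplices. On the other hand, Erd\H os et al.\ \cite{EGMRSS} showed that a bounded number of colors suffices for any configuration that does not lie on a sphere.

There is no such obstruction in the space $\R^n_\infty$, that is, in $\R^n$ with the norm $\|\x\|_\infty=\max_i|x_i|$. By a {\it copy} of a metric space $\M$ we mean its image under a distance-preserving map. We write $\chi(\R^n_\infty;\M)$ for the least number of colors in a coloring of $\R^n_\infty$ in which no copy of $\M$ is monochromatic.

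\begin{Theorem}[Kupavskii and Sagdeev \cite{KS}]\label{T1}
For every finite metric space $\M$ with at least two points there is $\chi_\M>1$ such that $\chi(\R^n_\infty;\M)>(\chi_\M+o(1))^n$ as $n\to\infty$.
\end{Theorem}

The proof in \cite{KS} has three stages. A shifting argument settles arithmetic progressions. Dirichlet's theorem on simultaneous approximation, together with the construction of a suitable subadditive sequence, extends this to all finite subsets of the line, called batons. Finally, $\M$ is embedded in a product of batons, and the product theorem of Frankl and R\"odl \cite{FR} is applied repeatedly. N.~Frankl, Kupavskii, and Sagdeev \cite{FKS} later replaced the first two stages by an induction based on Dilworth's theorem. This gives the simplest earlier proof of Theorem~\ref{T1} that we know of. It still passes through batons and needs the product theorem, whose proof is a separate supersaturation argument with an unbalanced splitting of the coordinates (see \cite[Section~2.2]{KSZ}). The weaker statement $\chi(\R^n_\infty;\M)\to\infty$ follows quickly from the Hales--Jewett theorem, as noted in \cite{GST}, but this does not give an exponential bound.

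In this note we treat all $\M$ at once, with no batons and no product theorem. We take a closed walk through all the points of $\M$ whose steps do not exceed the smallest distance in $\M$, and work in a Cartesian power of this walk. A count shows that every large subset of the power contains a sequence of points that goes around the whole walk in one factor and varies by at most one step in each of the others. The maximum norm does not notice these small variations, so the sequence contains a copy of $\M$.

Several ideas here are borrowed. That a coordinate confined to two neighboring values does not affect distances is the key to the case of progressions in \cite[Theorem~2]{KS}, and our Theorem~\ref{T2} is a cyclic relative of that result. Geh\'er, Sagdeev, and T\'oth \cite[Section~3.2]{GST} subdivided a baton into steps not exceeding its smallest distance in their proof of a canonical Ramsey theorem. Thickening a set in one direction at a time is a standard device in discrete isoperimetry. What appears to be new is the use of a walk through the whole of $\M$ as the alphabet, and this is what makes the later stages unnecessary.

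Section~\ref{sec2} contains the counting argument, and Section~\ref{sec3} derives Theorem~\ref{T1} from it. Section~\ref{sec4} has some remarks and a question. Throughout, $\Z_k$ is the group of residues modulo $k$, and $\e_1,\dots,\e_N$ are the standard generators of $\Z_k^N$.

\section{Rough lines}\label{sec2}

A {\it line in direction $j$} in $\Z_k^N$ is a set of the form $\{\y+t\e_j: t\in\Z_k\}$. We say that points $\x^t\in\Z_k^N$, $t\in\Z_k$, form a {\it rough line in direction $j$} if
\begin{equation}\label{rough}
x^t_j=t \quad\mbox{and}\quad x^s_i-x^t_i\in\{-1,0,1\} \quad\mbox{for all } s,t\in\Z_k \mbox{ and all } i\neq j.
\end{equation}

\begin{Theorem}\label{T2}
Let $k\geq 2$ and $N\geq 1$ be integers. Every $X\subset\Z_k^N$ with $|X|>(k-1)^N$ contains a rough line.
\end{Theorem}

\begin{proof}
We thicken $X$ in each direction in turn: put
\[
X_0=X \quad\mbox{and}\quad X_j=X_{j-1}\cup(X_{j-1}+\e_j) \quad\mbox{for } 1\leq j\leq N.
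\]
Suppose that $X_{j-1}$ contains no line in direction $j$. If such a line meets $X_{j-1}$, then it does so in $r$ points, where $1\leq r\leq k-1$. Going around the line, we find a point of $X_{j-1}$ followed by a point outside $X_{j-1}$. The latter belongs to $X_j$, so the line has at least $r+1\geq\frac{k}{k-1}r$ points of $X_j$. Summing over the lines gives $|X_j|\geq\frac{k}{k-1}|X_{j-1}|$. This cannot hold for every $j$, since we would get $|X_N|\geq\big(\frac{k}{k-1}\big)^N|X|>k^N$.

Hence some $X_{j-1}$ contains a line in direction $j$. Label its points $\y^t$, $t\in\Z_k$, so that $y^t_j=t$. By the definition of $X_{j-1}$, we can write $\y^t=\x^t+\z^t$, where $\x^t\in X$, $\z^t\in\{0,1\}^N$, and $z^t_j=0$. Then $x^t_j=t$. For $i\neq j$ we have $y^s_i=y^t_i$, and so $x^s_i-x^t_i=z^t_i-z^s_i\in\{-1,0,1\}$. This is \eqref{rough}.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{sec3}

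Let $\M=(M,\rho)$, and let $\delta>0$ be the smallest distance between two of its points. We may assume that $M\subset\R^d_\infty$ for some $d$. Indeed, Fr\'echet's map $u\mapsto(\rho(u,w))_{w\in M}$ (see \cite{Mat}) preserves distances, because $|\rho(u,w)-\rho(v,w)|\leq\rho(u,v)$, with equality for $w=v$.

Join the points of $M$ by segments in any cyclic order, and cut each segment into pieces of length at most $\delta$. The endpoints of the pieces form a closed walk, that is, a map $p:\Z_k\to\R^d$ with $k\geq 2$ such that
\begin{equation}\label{walk}
M\subset p(\Z_k) \quad\mbox{and}\quad \|p(t+1)-p(t)\|_\infty\leq\delta \quad\mbox{for all } t\in\Z_k.
\end{equation}
Note that $d$ and $k$ depend only on $\M$. Given $n\geq d$, put $N=\lfloor n/d\rfloor$ and define $f:\Z_k^N\to\R^{dN}\subset\R^n$ by
\[
f(\x)=\big(p(x_1),\dots,p(x_N)\big).
\]

Color $\R^n$ with fewer than $\big(\frac{k}{k-1}\big)^N$ colors, and give each $\x\in\Z_k^N$ the color of $f(\x)$. Some color class in $\Z_k^N$ has more than $(k-1)^N$ points. By Theorem~\ref{T2}, it contains a rough line $\x^t$, $t\in\Z_k$, in some direction $j$.

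Let $p(s)$ and $p(t)$ be two distinct points of $M$, and compare the $N$ blocks of $f(\x^s)$ with those of $f(\x^t)$. By \eqref{rough}, the $j$-th blocks are $p(s)$ and $p(t)$, which are at distance at least $\delta$. For $i\neq j$, the $i$-th blocks are equal or consecutive points of the walk, which are at distance at most $\delta$ by \eqref{walk}. Therefore,
\[
\|f(\x^s)-f(\x^t)\|_\infty=\|p(s)-p(t)\|_\infty.
\]
For each $u\in M$ choose one $t$ with $p(t)=u$. The corresponding points $f(\x^t)$ form a monochromatic copy of $\M$. We have shown that
\begin{equation}\label{bound}
\chi(\R^n_\infty;\M)\geq\Big(\frac{k}{k-1}\Big)^{\lfloor n/d\rfloor},
\end{equation}
so Theorem~\ref{T1} holds with any $\chi_\M$ strictly between $1$ and $\big(\frac{k}{k-1}\big)^{1/d}$. \qed

\section{Concluding remarks and open problems}\label{sec4}

Kupavskii and Sagdeev derive Theorem~\ref{T1} from a density statement, the {\it $\ell_\infty$-super-Ramsey} property \cite[Theorem~6]{KS}. It says that there are a constant $c>1$ and sets $V(n)\subset\R^n_\infty$ of at most exponential size such that every subset of $V(n)$ of density above $(c+o(1))^{-n}$ contains a copy of $\M$. The proof above gives this as well. Make the pieces strictly shorter than $\delta$, and move the cutting points slightly so that $p$ becomes injective. Then $f$ is injective, the set $V(n)=f(\Z_k^N)$ has $k^N$ points, and every subset of it with more than $(k-1)^N$ points contains a copy of $\M$.

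The bound \eqref{bound} is explicit. If $\M$ has $m$ points and diameter $D$, then we can take $d=m$ and $k=m\lceil D/\delta\rceil$, which gives
\[
\chi(\R^n_\infty;\M)\geq\Big(1+\frac{1}{m\lceil D/\delta\rceil}\Big)^{\lfloor n/m\rfloor}\quad\mbox{for all } n.
\]
For a two-point space we can take $d=1$ and $k=2$, and \eqref{bound} gives the exact value $2^n$.

In general our base is not optimal, and the argument does not replace the sharp results of \cite{FKS} for batons. Our base also depends on the ratio $D/\delta$, whereas the longer route through \cite{FKS} and the product theorem yields a base that depends on $m$ alone. Such a uniform base cannot exceed $\frac{m}{m-1}$, which is the true value for an $m$-term arithmetic progression \cite{KS}.

\begin{prb}
Is it true that $\chi(\R^n_\infty;\M)\geq\big(\frac{m}{m-1}+o(1)\big)^n$ for every metric space $\M$ with $m\geq 2$ points?
\end{prb}

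This would follow from a positive answer to the question on products of batons in \cite[Problem~1]{FKS}, in the form with any number of factors that is suggested there.

\end{document}
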